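\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\fin}{\hfill$\Box$\bigskip}

\begin{document}
\title{A short proof of the Casolo-Puglisi theorem\\ on stability groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\s$ be a series of subspaces in a vector space $V$ over a field $\F$. The
automorphisms of $V$ which induce the identity on every jump of $\s$ form the
\emph{stability group} $S(\s)$. When $\s$ is finite this is a group of block
unitriangular matrices, hence nilpotent. When $\s$ is infinite it may even
contain non-abelian free groups (see \cite[Example 1]{CP}). What remains of the
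finite case is the set
$$
F(\s)=\{g\in S(\s)\mid g \textrm{ stabilizes a finite subseries of } \s\}.
$$
This set is a union of nilpotent normal subgroups of $S(\s)$. It therefore lies
in the \emph{Hirsch-Plotkin radical} $H(\s)$, the largest locally nilpotent
normal subgroup of $S(\s)$. The main theorem of Casolo and Puglisi \cite{CP}
says that, in countable dimension, the radical contains nothing else.

\bigskip

{\bf Theorem A} \emph{If $\s$ is any series in an $\F$-vector space $V$ with
$\dim V\leq\aleph_0$, then $H(\s)=F(\s)$, and $H(\s)$ is a Fitting group.}

\bigskip

It was conjectured in \cite{CP} that the hypothesis on the dimension is
superfluous. Traustason \cite{T} found a counterexample of dimension
$2^{\aleph_0}$, and proved that in every dimension $F(\s)$ is the Fitting
subgroup of $S(\s)$. Engel elements, nilpotent radicals and central heights of
stability groups were then studied by Wehrfritz \cite{W1,W2,W3}.

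The aim of this note is to give a short and self-contained proof of Theorem A.
The argument in \cite{CP} has two stages. First, an analysis of four cases shows
that every element of $H(\s)$ is unipotent. Then, for a unipotent
$g\notin F(\s)$, Jordan forms and a combinatorial lemma on preordered sets are
used to find $x$ such that $gg^x$ has large unipotent exponent on a section of
$\s$, and infinitely many such elements are glued together.

We need neither the unipotency theorem nor Jordan forms, because we work with the
commutator $h=[x,g]$ instead of $gg^x$. Any $g\notin F(\s)$ gives infinitely many
pairs of vectors $v_i$, $w_i=v_i(g-1)$, each pair lying above the next in the
series. Let $x$ send $w_i$ to $w_i+v_{i+1}$. Whatever else $g$ may do, $h-1$
sends $w_i$ to $w_{i+1}$ plus lower terms, and its image lies in the span of the
chosen vectors. These two facts let us write down an element $y$ such that
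$[y,{}_n\,h]\neq1$ for all $n$, and so $g\notin H(\s)$. Countability serves only
to put the chosen vectors into a suitable basis. In the last section the same
computation yields, in a few lines each, Traustason's description of the Fitting
subgroup and the results of \cite{CP} on adapted bases and ascending series.

Some of the ingredients are borrowed, although we prove all of them here. The
transformation $x$ joining each pair to the next, the formula for the iterated
commutators of $y$, and the alternative between an ascending and a descending
sequence are modelled on Lemma 3.7, Lemma 3.2 and the proof of Theorem 3.10 of
\cite{CP}, respectively. Lemma \ref{basis} below is a variation on the
elimination argument of Dimitrov and Penkov \cite[Section 3]{DP}. The papers
\cite{T,W1,W2,W3} are cited for their results only, and we have not examined
their proofs.

\section{Notation and definitions}

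Linear maps act on the right. We write $a^b=b^{-1}ab$, $[a,b]=a^{-1}a^b$,
$[a,{}_0\,b]=a$ and $[a,{}_{n+1}\,b]=[[a,{}_n\,b],b]$. A group is a
\emph{Fitting group} if each of its elements lies in a nilpotent normal subgroup.

\begin{Def}
A \emph{series} in $V$ is a chain $\s$ of subspaces which contains $0$ and $V$
and is closed under unions and intersections of non-empty subfamilies. A
\emph{jump} is a pair $B<T$ of consecutive members of $\s$. The \emph{stability
group} $S(\s)$ consists of the automorphisms $g$ of $V$ such that $T(g-1)\leq B$
for every jump $(B,T)$. Such automorphisms are said to \emph{stabilize} $\s$.
\end{Def}

The \emph{level} of a vector $v$ is the least member $T_v$ of $\s$ containing
$v$. If $v\neq0$, let $B_v$ be the greatest member not containing $v$. The pairs
$(B_v,T_v)$ are exactly the jumps of $\s$. We write $v\prec w$ for $T_v<T_w$ and
$v\preccurlyeq w$ for $T_v\leq T_w$. Thus $B_w=\{v\mid v\prec w\}$ when $w\neq0$.

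If $v\prec w$ then $v+w\in T_w\setminus B_w$. In other words, the sum of two
vectors of different levels has the greater of the two levels. Non-zero vectors
of pairwise distinct levels are therefore linearly independent, and only finitely
many levels occur in a finite-dimensional subspace.

An automorphism $g$ belongs to $S(\s)$ if and only if $v(g-1)\prec v$ for all
$v\neq0$. In this case $g$ preserves levels, so that $Ug=U$ for every $U\in\s$.

A basis $\B$ of $V$ is \emph{adapted} to a subspace $U$ if $\B\cap U$ spans $U$.
It is \emph{$\s$-adapted} if it is adapted to every member of $\s$.

\begin{Def}
Let $g\in S(\s)$ and let $I$ be a non-empty interval of $\mathbb Z$, finite or
infinite. A \emph{ladder} for $g$ is a family of triples $(u_i,v_i,w_i)$,
$i\in I$, of non-zero vectors such that $w_i=v_i(g-1)$ and
$$
\cdots\succ u_i\succ v_i\succ w_i\succ u_{i+1}\succ v_{i+1}\succ w_{i+1}
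\succ\cdots
$$
The ladder is \emph{split} if its vectors all belong to a basis of $V$ which is
adapted to $B_z$ for every vector $z$ of the ladder.
\end{Def}

In particular, a ladder contained in an $\s$-adapted basis is split.

\section{Hirsch-Plotkin radical of a stability group}

The proof of Theorem A rests on three lemmata. The first produces a ladder, the
second makes it split, and the third turns it into non-trivial commutators.

\begin{lemma}\label{ladder}
Every $g\in S(\s)\setminus F(\s)$ has a ladder indexed either by the negative
integers or by the positive integers.
\end{lemma}

\pf Call $U\in\s$ \emph{short} if there is a finite chain
$0=U_0\leq\dots\leq U_m=U$ in $\s$ with $U_j(g-1)\leq U_{j-1}$ for
$j=1,\dots,m$. By hypothesis $V$ is not short. A member of $\s$ contained in a
short one is short, as we see by intersecting it with the chain. Consequently,
if $U$ is short and $U'\in\s$ satisfies $U'(g-1)\leq U$, then $U'$ is short:
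either $U'\leq U$, or $U'$ can be appended to the chain. Let $A\in\s$ be the
union of all the short members.

\medskip

{\bf Case 1.} \emph{The subspace $A$ is not short.}

For every $z\in A$ the subspace $T_z$ is short, so that $A(g-1)\not\leq T_z$.
Hence there is $z'\in A$ with $z'(g-1)\succ z$. Starting from $z_0=0$ and
iterating, we obtain vectors $z_{-1},z_{-2},\dots$ in $A$. Let $I$ be the set of
negative integers.

\medskip

{\bf Case 2.} \emph{The subspace $A$ is short.}

Then $A\neq V$. If $w\notin A$ then $T_w$ is not short, and neither is $B_w$,
because $T_w(g-1)\leq B_w$. Thus $B_w(g-1)\not\leq A$, that is, there is
$z\prec w$ with $z(g-1)\notin A$. Repeating this with $z(g-1)$ in place of $w$,
we obtain vectors $z_1,z_2,\dots$ in $V$. Let $I$ be the set of positive
integers.

\medskip

In both cases $z_j\succ z_j(g-1)\succ z_{j+1}$ for all $j\in I$. The triples
$(z_{2i-1},\,z_{2i},\,z_{2i}(g-1))$, $i\in I$, form the required ladder.\fin

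The next lemma is the only place where the dimension of $V$ matters.

\begin{lemma}\label{basis}
Assume that $\dim V\leq\aleph_0$, and let infinitely many triples of non-zero
vectors be given, no two of all these vectors having the same level. Then some
$\s$-adapted basis of $V$ contains infinitely many of the triples.
\end{lemma}

\pf Call a sequence $b_1,b_2,\dots$ of non-zero vectors \emph{reduced} if each
$b_n$ has the least level in the coset $b_n+\langle b_1,\dots,b_{n-1}\rangle$.
Such a coset does not contain $0$, so a reduced sequence is linearly independent.
A finite reduced sequence with span $W$ can be prolonged in two ways.
\begin{itemize}
\item[(a)] Given $e\notin W$, append a vector of least level in $e+W$. One exists
because $W+\langle e\rangle$ has finite dimension.
\item[(b)] Append one of the triples, chosen so that none of its three levels is
among the finitely many which occur in $W$. The sequence stays reduced. Indeed,
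if $T_z$ does not occur in $W$, then $T_{z+w}=\max\{T_z,T_w\}$ for all $w\in W$.
So $z$ has the least level in $z+W$, and $T_z$ is the only new level in
$W+\langle z\rangle$. Apply this to the three vectors in turn.
\end{itemize}
Let $e_1,e_2,\dots$ span $V$, and start with the empty sequence. At step $k$
apply (a) to $e_k$, unless $e_k$ is already in the span, and then apply (b). The
result is a reduced basis $b_1,b_2,\dots$ of $V$ containing infinitely many
triples.

Suppose that $u=\lambda_1b_1+\dots+\lambda_nb_n$ lies in $U\in\s$, with
$\lambda_n\neq0$. Then $b_n\preccurlyeq\lambda_n^{-1}u$, so that both $b_n$ and
$u-\lambda_nb_n$ lie in $U$. By induction on $n$, the vector $u$ is a combination
of basis vectors belonging to $U$. Hence the basis is $\s$-adapted.\fin

\begin{lemma}\label{shift}
If $g\in S(\s)$ has a split ladder indexed by $I$, then there are $x,y\in S(\s)$
such that $[y,{}_n\,[x,g]]\neq1$ for every integer $n$ with $0\leq n<|I|$.
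\end{lemma}

\pf Take a basis as in the definition of a split ladder, and define endomorphisms
$\eta$ and $\phi$ of $V$ by
$$
w_i\eta=v_{i+1}\quad(i,\,i+1\in I),\qquad\qquad u_i\phi=w_i\quad(i\in I),
$$
each of them being zero on all other basis vectors. Since $\eta^2=\phi^2=0$, the
maps $x=1+\eta$ and $y=1+\phi$ are invertible. If a vector $z$ of the ladder
occurs in the expansion of $v\neq0$, then $v\notin B_z$, because $B_z$ is spanned
by basis vectors other than $z$. Hence $z\eta,z\phi\in B_z\leq B_v$. It follows
that $v\eta,v\phi\in B_v$, and so $x,y\in S(\s)$.

Put $\theta=g^{-1}\eta g$ and $h=[x,g]=(1-\eta)(1+\theta)$, so that
$$
h-1=\theta-\eta-\eta\theta .
$$
Writing $W_i=B_{w_i}$, we claim that
\begin{equation}\label{one}
(w_i+W_i)(h-1)\subseteq w_{i+1}+W_{i+1}\qquad(i,\,i+1\in I).
\end{equation}
The subspace $W_i$ is spanned by basis vectors. It contains $w_j$ only when
$j>i$, and then $w_j\eta\in W_j\leq W_{i+1}$. Thus $\eta$ maps $W_i$ into
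$W_{i+1}$. As $g$ normalizes both subspaces, the same is true of $\theta$, and
therefore of $h-1$. Moreover $w_ig^{-1}\in w_i+W_i$ and $v_{i+1}\in W_i$. Hence,
modulo $W_{i+1}$,
$$
w_i\theta\equiv v_{i+1}g,\qquad w_i\eta=v_{i+1},\qquad
w_i\eta\theta=v_{i+1}\theta\equiv0 .
$$
So $w_i(h-1)\equiv v_{i+1}(g-1)=w_{i+1}$, and (\ref{one}) is proved.

Next we claim that
\begin{equation}\label{two}
[y,{}_n\,h]=1+\phi(h-1)^n\qquad(n\geq0).
\end{equation}
The image of $\eta$ lies in the span of the $v_i$, and that of $\theta$ lies in
the span of the $v_ig=v_i+w_i$. All these vectors are killed by $\phi$, whence
$(h-1)\phi=0$. Together with $\phi^2=0$, this shows that $\psi=\phi(h-1)^n$
satisfies $\psi^2=0$ and $h^{-1}\psi=\psi$. Therefore
$$
[1+\psi,h]=(1-\psi)(1+\psi h)=1+\psi(h-1),
$$
and (\ref{two}) follows by induction on $n$.

Finally, if $n<|I|$, choose $i$ with $i,\,i+n\in I$. By (\ref{two}) and
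(\ref{one}),
$$
u_i[y,{}_n\,h]-u_i=w_i(h-1)^n\in w_{i+n}+W_{i+n}.
$$
This vector is not zero, because $w_{i+n}\notin W_{i+n}$.\fin

\noindent{\bf Proof of Theorem A~} Let $0=U_0<\dots<U_m=V$ be a finite subseries
of $\s$. The elements of $S(\s)$ stabilizing it form a normal subgroup $N$, the
kernel of the action on $\bigoplus_j U_j/U_{j-1}$. Let $J$ be the ring of
endomorphisms mapping each $U_j$ into $U_{j-1}$. Since $J^m=0$, the groups
$1+J^k$ form a finite central series of $1+J$, and so $N\leq1+J$ is nilpotent.
Thus every element of $F(\s)$ lies in a nilpotent normal subgroup of $S(\s)$. In
particular $F(\s)\subseteq H(\s)$, and both assertions of the theorem will follow
from the opposite inclusion.

Suppose that $g\in H(\s)\setminus F(\s)$. By Lemma \ref{ladder}, $g$ has an
infinite ladder, and by Lemma \ref{basis} infinitely many of its triples lie in
one $\s$-adapted basis. Renumbered in the same order, these triples form an
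infinite split ladder. Lemma \ref{shift} gives $x,y\in S(\s)$ such that, with
$h=[x,g]$, we have $[y,{}_n\,h]\neq1$ for all $n$. On the other hand $h$ and
$[y,h]$ belong to the normal subgroup $H(\s)$, so they generate a nilpotent
group. Hence $[y,{}_n\,h]=1$ for large $n$, a contradiction.\fin

\section{Fitting subgroups and adapted bases}

Lemmata \ref{ladder} and \ref{shift} hold in every dimension, and we close with
two known results which follow from them. Neither is needed for Theorem A. The
first is due to Traustason \cite{T}.

\begin{prop}
For every series $\s$ in a vector space $V$, the Fitting subgroup of $S(\s)$ is
$F(\s)$.
\end{prop}

\pf The first paragraph of the proof of Theorem A shows that $F(\s)$ lies in the
Fitting subgroup. Conversely, an element $g$ of the Fitting subgroup lies in a
product of finitely many nilpotent normal subgroups. By Fitting's theorem this
product is nilpotent, of class $c$ say. Thus $[y,{}_{c+1}\,[x,g]]=1$ for all
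$x,y\in S(\s)$.

If $g\notin F(\s)$, Lemma \ref{ladder} provides a ladder with $c+2$ triples. List
its vectors as $z_1\prec\dots\prec z_r$. Take a basis of $B_{z_1}$, adjoin $z_1$,
extend to a basis of $B_{z_2}$, adjoin $z_2$, and so on, finally extending to a
basis of $V$. This shows that the ladder is split, and Lemma \ref{shift} gives a
contradiction.\fin

The second result combines Proposition 3.13 and Theorem 3.9 of \cite{CP}.

\begin{prop}
If $V$ has an $\s$-adapted basis, and in particular if $\s$ is well ordered by
inclusion, then $H(\s)=F(\s)$.
\end{prop}

\pf A well ordered series has an adapted basis, obtained by extending bases along
$\s$ and taking unions at limits. So let $\B$ be an $\s$-adapted basis and let
$g\in S(\s)\setminus F(\s)$. As in the proof of Theorem A, it suffices to find an
infinite split ladder for $g$.

The ladder of Lemma \ref{ladder} lies in the span $V_0$ of a countable subset
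$\B_0$ of $\B$. The subspaces $U\cap V_0$, $U\in\s$, form a series in $V_0$, for
which the vectors of the ladder still have distinct levels. By Lemma \ref{basis},
some basis $\B_1$ of $V_0$ is adapted to this series and contains infinitely many
triples of the ladder. Every $U\in\s$ is spanned by $U\cap V_0$ and
$U\cap(\B\setminus\B_0)$, so the basis $\B_1\cup(\B\setminus\B_0)$ of $V$ is
$\s$-adapted. The triples it contains, once renumbered, form the required
ladder.\fin

\end{document}
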